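\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Estimation of the heat conducted by a cluster of small cavities\\ through the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sini and Wang which approximates the heat conducted by $M$ small cavities, of diameter at most $a$, by a sum of $M$ interacting point sources. We write down an explicit solution of the heat equation that meets the boundary condition up to $O(a)$, and we apply the maximum principle with the sum of the capacitary potentials as a barrier. No boundary integral equation for the heat operator has to be solved or estimated. The resulting error is $O(Ma^2)$, uniformly in the shapes of the cavities, so one of the two error terms of the original theorem disappears. As an application, we recover the effective medium approximation with the rate $a^{1/3}$.
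\end{abstract}

\section{Introduction}

Fix $T>0$ and let $D\subset\mathbb R^3$ be a bounded open set. We study the exterior problem
\begin{equation}\label{bvp}
\begin{cases}
(\partial_t-\Delta)u=0 & \text{in } (\mathbb R^3\setminus\overline D)\times(0,T),\\
u=f & \text{on } \partial D\times(0,T),\\
u=0 & \text{at } t=0.
\end{cases}
\end{equation}
Solutions are understood in the classical sense: they are continuous on $(\mathbb R^3\setminus D)\times[0,T]$ and obey
\begin{equation}\label{growth}
|u(x,t)|\le c_0\exp(b|x|^2)\quad\text{for some } c_0>0 \text{ and } 0<b<(4T)^{-1}.
\end{equation}
The fundamental solution is $\Phi(x,t;y,\tau)=\phi_{|x-y|}(t-\tau)$, where
\[
\phi_r(t):=(4\pi t)^{-3/2}e^{-r^2/(4t)}\ \text{ for } t>0,\qquad \phi_r(t):=0\ \text{ for } t\le 0.
\]
The boundary data come from a point source, $f(x,t)=\Phi(x,t;z^*,0)$ with $z^*\notin\overline D$.

The set $D$ is a union of cavities $D_j=\varepsilon B_j+z_j$, $1\le j\le M$, with disjoint closures. Each $B_j$ is a bounded $C^2$ domain containing the origin, so that $z_j\in D_j$.

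\begin{defn}
The geometric parameters of the cluster are
\[
a:=\max_j\diam D_j,\qquad d_{ij}:=\dist(D_i,D_j),\qquad d:=\min_{i\ne j}d_{ij}.
\]
The equilibrium density $\sigma_j$, the capacitary potential $U_j$ and the capacitance $C_j$ of $D_j$ are defined by
\[
U_j(x):=\int_{\partial D_j}\frac{\sigma_j(y)}{4\pi|x-y|}\,ds(y),\qquad U_j=1\ \text{ on }\partial D_j,\qquad C_j:=\int_{\partial D_j}\sigma_j\,ds.
\]
\end{defn}

Our main purpose is to prove the following form of the expansion of Sini and Wang \cite[Theorem 1.2]{SW}.

\begin{theorem}\label{main}
Let $\Lambda,\delta>0$. Suppose that $\dist(z^*,D)\ge\delta$ and
\begin{equation}\label{cluster}
a\max_{1\le i\le M}\sum_{j\ne i}d_{ij}^{-2}\le\Lambda .
\end{equation}
Then the system
\begin{equation}\label{system}
\alpha_i(t)+\sum_{j\ne i}C_j\int_0^t\Phi(z_i,t;z_j,\tau)\,\alpha_j(\tau)\,d\tau=f(z_i,t),\qquad 1\le i\le M,
\end{equation}
is invertible in $L^2(0,T)^M$. For $\dist(x,D)\ge\delta$ and $0\le t\le T$ we have
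\begin{equation}\label{expansion}
\Big|u(x,t)-\sum_{i=1}^MC_i\int_0^t\Phi(x,t;z_i,\tau)\,\alpha_i(\tau)\,d\tau\Big|\le KMa^2,
\end{equation}
where $K$ depends only on $T$, $\Lambda$ and $\delta$.
\end{theorem}

In \cite{SW}, the left-hand side of \eqref{cluster} is assumed to be less than $1$, the regime is $M\sim a^{-s}$, $d\sim a^\beta$, and the error is $O(a^{3-3\beta-s}|\ln a|)+O(a^{2-s})$. Since $Ma^2\sim a^{2-s}$, Theorem \ref{main} contains that statement and shows that the first error term can be dropped.

\bigskip
The second result of \cite{SW} concerns cavities that fill a fixed bounded domain $\Omega$. Put $h:=a^{1/3}\le1$. Suppose that there are disjoint cells $\Omega_j\subset\Omega$ with $D_j\subset\Omega_j$ such that, for fixed constants $\overline C,\theta>0$,
\begin{equation}\label{cells}
|\Omega_j|=a,\qquad C_j=\overline C a,\qquad \diam\Omega_j\le\theta h,\qquad d\ge h/\theta,\qquad \Big|\Omega\setminus\bigcup_j\Omega_j\Big|\le\theta h .
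\end{equation}
This covers the arrangement of \cite[Theorem 1.3]{SW}, with identical cavities in periodic cells of a Lipschitz domain. There the uncovered part of $\Omega$ lies within $O(h)$ of $\partial\Omega$, which gives the last condition.

\begin{theorem}\label{effective}
Assume \eqref{cells} and $\dist(z^*,\Omega)\ge\delta>0$. Let $W$ be the continuous solution, subject to \eqref{growth}, of
\begin{equation}\label{Weq}
(\partial_t-\Delta+\overline C\chi_\Omega)W=\overline C\chi_\Omega f\ \text{ in }\mathbb R^3\times(0,T),\qquad W(\cdot,0)=0 .
\end{equation}
Then $|u(x,t)-W(x,t)|\le Ka^{1/3}$ for $\dist(x,\Omega)\ge\delta$ and $0\le t\le T$, where $K$ depends only on $T,\delta,\theta,\overline C$ and $\Omega$.
\end{theorem}

We add some comments on the statements.

\begin{enumerate}
\item In \cite{SW} the hypothesis is also expressed as $1-2\beta-s/3\ge0$. This version is covered too. It forces $a=O(d)$, and the balls of radius $d/2$ about the $z_j$ are disjoint. Comparing volumes, the $k$-th closest cavity to $D_i$ is at distance at least a constant times $dk^{1/3}$. Hence $a\sum_{j\ne i}d_{ij}^{-2}=O(ad^{-2}M^{1/3})=O(1)$, which is \eqref{cluster} for some $\Lambda$.

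\item The constant in \eqref{expansion} does not depend on the shapes $B_j$. In particular, no uniform bound on their Lipschitz constants is needed.

\item Theorem \ref{main} also holds for the sources $f\in H^1_0((0,T);W^{1,\infty}(\mathbb R^3))$ mentioned in \cite{SW}; see Remark \ref{rough}.

\item We do not consider the rewriting of \eqref{Weq} as a conductivity equation in \cite[Corollary 1.4]{SW}.
\end{enumerate}

Domains with many small holes have a long history. We refer to \cite{RT} for the limiting potential, and to \cite{Oz,FPR} for point-interaction approximations, the latter in the case of diffusion among small balls. Theorem \ref{main}, including the system \eqref{system} and the form of the condition \eqref{cluster}, is due to Sini and Wang, and theirs is the only earlier proof we know. They represent $u$ as a single-layer heat potential with unknown densities. They then bound these densities and their time derivatives, using the invertibility of that potential in anisotropic Sobolev and H\"older spaces. Integral equation methods also underlie the later works on acoustic waves \cite{SWY} and on heat generated by plasmonic particles \cite{CMS}.

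We argue in the opposite direction: we start from the solution of \eqref{system}, build an approximate solution of \eqref{bvp}, and estimate its boundary values. This is the scheme of Maz'ya and Movchan \cite{MM} for the Laplacian, who combine capacitary potentials, an algebraic system and the maximum principle. Our trial densities, equilibrium densities multiplied by functions of time, are those used for the wave equation by Kachanovska and Savchuk \cite{KS}. The comparison of heat potentials with harmonic ones comes from \cite{SW}, and exponential weights for Volterra equations are a standard device going back to Bielecki. What makes these ingredients sufficient here is that $\phi_r$ is positive and decreasing in $r$. Its differences can therefore be integrated exactly in time, and the interaction error becomes the very sum that appears in \eqref{cluster}.

Section \ref{prelim} collects elementary facts about the heat kernel, the capacitance and the maximum principle. Section \ref{single} estimates the field of one cavity, and Section \ref{multiple} adds up these fields to prove Theorem \ref{main}. Theorem \ref{effective} is proved in Section \ref{medium}.

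\section{Preliminaries}\label{prelim}

The symbol $\lesssim$ denotes an inequality up to a constant with the same dependence as $K$ in the theorem being proved. Functions of time are extended by zero to $t\le0$ and regarded as functions on $(-\infty,T]$. For such a function $g$, we write $\|g\|$ for its supremum norm and $[g]$ for its Lipschitz constant. Convolution in time is denoted by $*$. We use the classical formula
\begin{equation}\label{laplace}
\int_0^\infty e^{-\kappa^2t}\phi_r(t)\,dt=\frac{e^{-\kappa r}}{4\pi r},\qquad r>0,\ \kappa\ge0 .
\end{equation}

\begin{lemma}\label{kernel}
For $r,r'>0$,
\begin{gather}
\|\phi_r*g\|\le\frac{\|g\|}{4\pi r},\qquad \|(\phi_r-\phi_{r'})*g\|\le\frac{|r-r'|}{4\pi rr'}\,\|g\|,\label{k1}\\
\Big\|\phi_r*g-\frac{g}{4\pi r}\Big\|\le\sqrt T\,[g].\label{k2}
\end{gather}
\end{lemma}

\noindent{\bf Proof.} Neither $\phi_r$ nor $\phi_r-\phi_{r'}$ changes sign. Their $L^1$ norms are thus given by \eqref{laplace} with $\kappa=0$, and \eqref{k1} follows. By the same formula,
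\begin{equation}\label{diff}
(\phi_r*g)(t)-\frac{g(t)}{4\pi r}=\int_0^\infty\phi_r(\tau)\big(g(t-\tau)-g(t)\big)\,d\tau .
\end{equation}
The integrand is dominated by $[g]\,(4\pi\tau)^{-3/2}\min(\tau,T)$, whose integral is $4(4\pi)^{-3/2}\sqrt T\,[g]\le\sqrt T\,[g]$. \hfill$\Box$

\medskip
From classical potential theory \cite[Chapter 6]{Kress}, $U_j$ is continuous in $\mathbb R^3$, harmonic off $\partial D_j$, and tends to zero at infinity. So $U_j=1$ in $D_j$ and $U_j\le1$ outside, and the jump relation gives $\sigma_j=-\partial_\nu U_j|_{+}\ge0$. Evaluating $U_j$ at a point of $\partial D_j$ yields $1\ge C_j/(4\pi a)$. In summary,
\begin{equation}\label{cap}
\sigma_j\ge0,\qquad C_j\le4\pi a,\qquad 0\le U_j(x)\le\frac{a}{\dist(x,D_j)} .
\end{equation}

We also recall the maximum principle in the class \eqref{growth}, with its usual proof; cf.\ \cite[\S2.3.3]{Evans}.

\begin{lemma}\label{maxp}
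Let $w$ be continuous on $(\mathbb R^3\setminus D)\times[0,T]$, solve the heat equation in the interior, and satisfy \eqref{growth}. If $w\le0$ on $\partial D\times[0,T]$ and at $t=0$, then $w\le0$ everywhere.
\end{lemma}

\noindent{\bf Proof.} Take $T<T'<(4b)^{-1}$. The positive function $H=(T'-t)^{-3/2}\exp\big(|x|^2/(4(T'-t))\big)$ solves the heat equation. For $\gamma>0$ and all large $R$, we have $w\le\gamma H$ on $|x|=R$. By the maximum principle for bounded sets, $w\le\gamma H$ for $|x|\le R$. Let $R\to\infty$ and then $\gamma\to0$. \hfill$\Box$

\section{Proof of Theorem \ref{main}: the field of one cavity}\label{single}

For a Lipschitz function $g$ of time, let $S_j[g]$ be the single-layer heat potential with density $\sigma_j(y)g(t)$:
\[
S_j[g](x,t):=\int_{\partial D_j}(\phi_{|x-y|}*g)(t)\,\sigma_j(y)\,ds(y).
\]
It solves the heat equation off $\partial D_j$ and vanishes at $t=0$. The next lemma shows that it is close to $g$ on the cavity, and close to the field of a point source away from it.

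\begin{lemma}\label{one}
The function $S_j[g]$ is bounded and continuous on $\mathbb R^3\times[0,T]$, and
\begin{equation}\label{near}
\|S_j[g](x,\cdot)-g\|\le4\pi a\sqrt T\,[g]\qquad\text{for } x\in\partial D_j .
\end{equation}
If $\dist(x,D_j)\ge\rho>0$, $r\ge\rho$ and $\big|r-|x-z_j|\big|\le a$, then
\begin{equation}\label{far}
\|S_j[g](x,\cdot)-C_j\,\phi_r*g\|\le2a^2\rho^{-2}\|g\| .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Put $r=|x-y|$ in \eqref{diff} and integrate against $\sigma_j(y)\,ds(y)$. The left-hand side becomes $S_j[g](x,t)-U_j(x)g(t)$. The right-hand side is continuous in $(x,t)$ by dominated convergence, and is at most $C_j\sqrt T\,[g]$ in modulus by \eqref{k2}. With \eqref{cap}, this gives the first claim and \eqref{near}.

Under the hypotheses of \eqref{far}, for $y\in\partial D_j$ the numbers $|x-y|$ and $r$ are at least $\rho$ and differ by at most $2a$. So \eqref{k1} gives $\|(\phi_{|x-y|}-\phi_r)*g\|\le2a\|g\|/(4\pi\rho^2)$. Integrate against $\sigma_j$ and use \eqref{cap}. \hfill$\Box$

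\section{Proof of Theorem \ref{main}: the whole cluster}\label{multiple}

\subsection{Invertibility of the Volterra system}

With $r_{ij}:=|z_i-z_j|\ge d_{ij}$, the system \eqref{system} has the form
\begin{equation}\label{sys}
\alpha_i+\sum_{j\ne i}C_j\,\phi_{r_{ij}}*\alpha_j=f_i,\qquad 1\le i\le M .
\end{equation}

\begin{lemma}\label{volterra}
Assume \eqref{cluster} and let $1\le p\le\infty$. For any $f_i\in L^p(0,T)$, the system \eqref{sys} has a unique solution in $L^p(0,T)^M$, and
\[
\max_i\|\alpha_i\|_{L^p}\le2e^{\Lambda^2T}\max_i\|f_i\|_{L^p}.
\]
If the $f_i$ are Lipschitz, so are the $\alpha_i$, and $\max_i[\alpha_i]\le2e^{\Lambda^2T}\max_i[f_i]$.
\end{lemma}

\noindent{\bf Proof.} Use the norm $\max_i\|e^{-\Lambda^2t}\alpha_i\|_{L^p}$. By Young's inequality, \eqref{laplace}, \eqref{cap} and $e^{-\xi}\le1/(2\xi)$, the operator defined by the sum in \eqref{sys} has norm at most
\[
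\max_i\sum_{j\ne i}C_j\frac{e^{-\Lambda r_{ij}}}{4\pi r_{ij}}\le\frac{a}{2\Lambda}\max_i\sum_{j\ne i}d_{ij}^{-2}\le\frac12 .
\]
The Neumann series gives the first assertion. For $\tau>0$, the differences $\alpha_i-\alpha_i(\cdot-\tau)$ solve \eqref{sys} with data $f_i-f_i(\cdot-\tau)$. The case $p=\infty$ therefore gives the second assertion. \hfill$\Box$

\subsection{End of the proof of Theorem \ref{main}}

The first derivatives of $(r,t)\mapsto\phi_r(t)$ are bounded on $[\delta,\infty)\times\mathbb R$. Hence, for some $L$ depending only on $\delta$,
\begin{equation}\label{lip}
|f(x,t)-f(x',t')|\le L\,(|x-x'|+|t-t'|)\qquad\text{for } x,x'\in\overline D,\ \ t,t'\le T .
\end{equation}
Together with $f=0$ for $t\le0$, this is all we use about $f$. By Lemma \ref{volterra}, $\|\alpha_j\|+[\alpha_j]\lesssim1$ for all $j$. Define the approximate solution
\[
v:=\sum_{j=1}^MS_j[\alpha_j].
\]
For $x\in\partial D_i$, the $i$-th equation of \eqref{system} gives
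\[
v-f=\big(S_i[\alpha_i]-\alpha_i\big)+\sum_{j\ne i}\big(S_j[\alpha_j]-C_j\,\phi_{r_{ij}}*\alpha_j\big)+\big(f(z_i,\cdot)-f(x,\cdot)\big).
\]
We bound the first term by \eqref{near}, the second by \eqref{far} with $\rho=d_{ij}$ and $r=r_{ij}$, and the third by \eqref{lip}. In view of \eqref{cluster},
\[
|v-f|\lesssim a+a^2\sum_{j\ne i}d_{ij}^{-2}+a\lesssim a .
\]
Thus $|u-v|\le K_1a$ on $\partial D\times[0,T]$ with $K_1\lesssim1$, and $u-v=0$ at $t=0$.

The function $\sum_jU_j$ is a bounded, nonnegative, stationary solution of the heat equation outside $\overline D$, and it is at least $1$ on $\partial D$. Lemma \ref{maxp}, applied to $\pm(u-v)-K_1a\sum_jU_j$, shows that
\[
|u(x,t)-v(x,t)|\le K_1a\sum_{j=1}^MU_j(x)\qquad\text{on }(\mathbb R^3\setminus D)\times[0,T].
\]
If $\dist(x,D)\ge\delta$, the right-hand side is at most $K_1Ma^2/\delta$ by \eqref{cap}. For such $x$, the estimate \eqref{far} with $\rho=\delta$ and $r=|x-z_j|$ gives
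\[
\Big|v(x,t)-\sum_{j=1}^MC_j\,(\phi_{|x-z_j|}*\alpha_j)(t)\Big|\lesssim Ma^2 .
\]
Adding the last two estimates proves \eqref{expansion}. \hfill$\Box$

\begin{remark}\label{rough}\rm
The Lipschitz dependence of $f$ on time can be dispensed with. Let $f$ be bounded, continuous, uniformly Lipschitz in $x$, and zero for $t\le0$. This includes $f\in H^1_0((0,T);W^{1,\infty}(\mathbb R^3))$. The primitive $F=\int_0^tf\,d\tau$ satisfies \eqref{lip}, and the solutions of \eqref{bvp} and \eqref{system} with data $F$ are the primitives of $u$ and $\alpha_i$. Let $E$ be the difference inside the modulus in \eqref{expansion} for the data $F$. It solves the heat equation in $(\mathbb R^3\setminus\overline D)\times(-\infty,T)$, and by the proof above it is $O(Ma^2)$ at distance at least $\delta/2$ from $D$. The corresponding difference for $f$ is $\partial_tE$. So the interior estimate \cite[\S2.3.3]{Evans}
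\[
|\partial_tE(x,t)|\le c\,r^{-2}\sup_{B(x,r)\times(t-r^2,t]}|E|,\qquad r=\delta/2,
\]
gives \eqref{expansion} for $f$. The constant now also depends on the bound and the spatial Lipschitz constant of $f$.
\end{remark}

\section{Proof of Theorem \ref{effective}}\label{medium}

For $x\in\Omega_i$ and $y\in\Omega_j$ with $j\ne i$, the assumptions \eqref{cells} give
\begin{equation}\label{geo}
\big||x-y|-r_{ij}\big|\le2\theta h,\qquad |x-y|\le d_{ij}+2\theta h\lesssim d_{ij}\le r_{ij}.
\end{equation}
In particular, $a\sum_{j\ne i}d_{ij}^{-2}\lesssim\int_\Omega|z_i-y|^{-2}\,dy\lesssim1$, so \eqref{cluster} holds with $\Lambda\lesssim1$. Moreover $Ma\le|\Omega|$. Hence $\|\alpha_j\|\lesssim1$, and the error in \eqref{expansion} is $O(a)$.

Introduce the volume potential
\[
\mathcal V[g](x,t):=\overline C\int_\Omega\big(\phi_{|x-y|}*g(y,\cdot)\big)(t)\,dy .
\]
By Duhamel's formula and uniqueness in the class \eqref{growth}, we have $W=\mathcal V[f-W]$. Let $A(y,t):=\alpha_j(t)$ for $y\in\Omega_j$, and $A:=0$ on the rest of $\Omega$. Then the bounded function $w:=A-(f-W)$ on $\Omega\times[0,T]$ satisfies
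\begin{equation}\label{weq}
w+\mathcal V[w]=g,\qquad\text{where } g:=A+\mathcal V[A]-f .
\end{equation}

We first estimate $g$. For $x\in\Omega_i$, the system \eqref{system} and the identity $C_j=\overline C|\Omega_j|$ give
\[
g(x,\cdot)=f(z_i,\cdot)-f(x,\cdot)+\overline C\int_{\Omega_i}\phi_{|x-y|}*\alpha_i\,dy+\overline C\sum_{j\ne i}\int_{\Omega_j}(\phi_{|x-y|}-\phi_{r_{ij}})*\alpha_j\,dy .
\]
By \eqref{k1}, \eqref{geo} and $\diam\Omega_i\le\theta h$, every integrand is $\lesssim h|x-y|^{-2}$. Since \eqref{lip} now holds on $\overline\Omega$, we get $\|g(x,\cdot)\|\lesssim h$. On the uncovered part of $\Omega$, whose volume is at most $\theta h$, we have $\|g(x,\cdot)\|\lesssim1$ by \eqref{k1}. Therefore $\int_\Omega\|g(x,\cdot)\|\,dx\lesssim h$.

Next, let $\kappa^2:=2\overline C$. By \eqref{laplace}, the operator $\mathcal V$ has norm at most
\[
\overline C\int_{\mathbb R^3}\frac{e^{-\kappa|x|}}{4\pi|x|}\,dx=\frac{\overline C}{\kappa^2}=\frac12
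\]
with respect to the norm $\int_\Omega\|e^{-\kappa^2t}w(x,\cdot)\|\,dx$. So \eqref{weq} implies $\int_\Omega\|w(x,\cdot)\|\,dx\lesssim h$.

Finally, let $\dist(x,\Omega)\ge\delta$. Since $W=\mathcal V[A]-\mathcal V[w]$,
\[
W(x,\cdot)-\sum_jC_j\,\phi_{|x-z_j|}*\alpha_j=\overline C\sum_j\int_{\Omega_j}(\phi_{|x-y|}-\phi_{|x-z_j|})*\alpha_j\,dy-\mathcal V[w](x,\cdot).
\]
Both terms on the right are $O(h)$ by \eqref{k1}. Together with \eqref{expansion}, this gives $|u-W|\lesssim h+a\lesssim a^{1/3}$. \hfill$\Box$

\end{document}
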